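\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}

\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\ip}[2]{(#1|#2)}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\ads}{^{(*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mdef}{\mathcal{D}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An energy approach to dichotomous Hamiltonians and Riccati
  equations with unbounded control and observation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
  \parbox{11cm}{\small\textbf{Abstract.}
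    A short proof is given of Wyss's theorem on the dichotomy of the
    Hamiltonian of a system with unbounded control and observation, and
    on the resulting solutions of the Riccati equation. The dichotomy is
    read off from a Green function. One energy identity then gives the
    graph property of the spectral subspaces and the symmetry and sign
    of the solutions. For a stable system it also gives the boundedness
    of the nonnegative solution, with no compactness assumption.}
  \\[1.5ex]
  \parbox{11cm}{\small\textbf{Keywords.} Riccati equation, Hamiltonian,
    dichotomy, Green function, energy identity, graph subspace.}
  \\[1.5ex]
  \parbox{11cm}{\small\textbf{Mathematics Subject Classification.}
    Primary 47N70; Secondary 47A15, 47A62, 47D06.}
\end{center}

\section{Introduction}

The linear quadratic control problem for a system $(A,B,C)$ leads to the
algebraic Riccati equation
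\begin{equation}\label{eq:care}
  A^*X+XA-XBB^*X+C^*C=0,
\end{equation}
see \cite{curtain-zwart,lasiecka-triggiani}. One can also solve
\eqref{eq:care} without any optimisation, by looking for graphs among the
invariant subspaces of the Hamiltonian
\begin{equation}\label{eq:ham}
  T_0=\pmat{A&-BB^*\\-C^*C&-A^*}.
\end{equation}
For matrices this is classical \cite{lancaster-rodman}. In infinite
dimensions the subspaces have been obtained from Riesz bases of
eigenvectors \cite{kuiper-zwart,wyss-jacob-zwart}, or from a dichotomy,
that is, a splitting of the Hamiltonian along the imaginary axis. The
second method was applied to bounded $B,C$ in
\cite{bubak-mee-ran,langer-ran-rotten} and to unbounded coefficients
acting in the state space in \cite{tretter-wyss}. Wyss \cite{wyss}
extended it to a class that includes boundary control and observation.
Our purpose is to give a simpler proof of his theorem.

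We work under the hypotheses of \cite{wyss}. The spaces $H,U,Y$ are
complex Hilbert spaces and $A$ is quasi-sectorial on $H$; equivalently,
$A$ generates an analytic semigroup. We write $\{H_a\}$ and $\{H_a\ads\}$
for the Hilbert scales of $(I+AA^*)^{1/2}$ and $(I+A^*A)^{1/2}$, and
assume that
\[
  B\in L(U,H_{-r}),\qquad C\in L(H_s\ads,Y),\qquad r,s\geq0,\quad r+s<1 .
\]
Put $\eps=1-r-s$ and $m=\max\{r,s\}$. The Hilbert spaces
\begin{alignat*}{2}
  D&=H_{1-r}\ads\times H_{1-s},&\qquad V_1&=H_s\ads\times H_r,\\
  V&=H\times H,& V_0&=H_{-r}\times H_{-s}\ads
\end{alignat*}
form a chain $D\subset V_1\subset V\subset V_0$ of continuous dense
imbeddings. We regard \eqref{eq:ham} as an operator on $V_0$ with domain
$D$, and denote its part in $V$ by $T$. Throughout, one of the following
is assumed:
\begin{itemize}
\item[(a)] $\sigma(A)\cap i\R=\varnothing$;
\item[(b)] $A$ has a compact resolvent and, for all $\omega\in\R$,
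  \[\ker(A-i\omega)\cap\ker C=\ker(A^*+i\omega)\cap\ker B^*=\{0\}.\]
\end{itemize}
Approximate controllability and observability are the conditions
\begin{align}
  \bigcap_{\lambda\in i\R\cap\varrho(A^*)}\ker B^*(A^*-\lambda)^{-1}&=\{0\}
  \quad\text{in }H_{-s}\ads,\label{eq:ac}\\
  \bigcap_{\lambda\in i\R\cap\varrho(A)}\ker C(A-\lambda)^{-1}&=\{0\}
  \quad\text{in }H_{-r}.\label{eq:ao}
\end{align}
The \emph{graph} of an operator $X$ consists of the pairs $(x,Xx)$, its
\emph{inverse graph} of the pairs $(Xx,x)$. We prove the following.
\begin{itemize}
\item[(I)] $T_0$ is bisectorial and strictly dichotomous, with spectral
  subspaces $V_{0\pm}$. The operator $T$ is almost bisectorial. The spaces
  $V_\pm=V_{0\pm}\cap V$ are closed and invariant for $T$, their sum is
  dense in $V$, and $\sigma(T|_{V_\pm})\subset\C_\pm$. If $m<\frac12$, then
  $T$ is bisectorial and strictly dichotomous.
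\item[(II)] Under \eqref{eq:ac}, $V_{0\pm}$ are graphs of closed operators
  $X_{0\pm}$. Under \eqref{eq:ao}, they are inverse graphs of closed
  operators $Y_{0\pm}$. Under both, $Y_{0\pm}=X_{0\pm}^{-1}$.
\item[(III)] If $\sigma(A)\subset\C_-$, then $X_{0-}$ and $Y_{0+}$ exist
  regardless of \eqref{eq:ac} and \eqref{eq:ao}, and
  $X_{0-}\in L(H_{-r},H_{-s}\ads)$, $Y_{0+}\in L(H_{-s}\ads,H_{-r})$. If $A$
  has a compact resolvent, each of the two is bounded in this sense
  whenever it exists. In both cases, for $m<\frac12$, the parts of these
  operators in $H$ belong to $L(H)$.
\item[(IV)] If $X_{0\pm}$ exists, then $V_{0\pm}\cap V_1$ and $V_\pm$ are
  graphs of densely defined operators $X_{1\pm}$ and $X_\pm$. With
  $X_{M\pm}$ the closure of $X_{1\pm}$ in $H$,
  \[X_{1\pm}\subset X_{M\pm}\subset X_{M\pm}^*=X_\pm\subset X_{0\pm}=X_{1\pm}^*,\]
  the last adjoint being taken in the scales. Moreover $X_{M-}\geq0$ and
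  $X_{M+}\leq0$. If $m<\frac12$, then $X_\pm=X_{M\pm}$ is selfadjoint.
\item[(V)] If $X_{0-}$ is bounded, it solves \eqref{eq:care} on all of
  $H_{1-r}\ads$, and $A-BB^*X_{0-}$ generates an exponentially stable
  analytic semigroup on $H_{-r}$. Its part in $H$ generates such a
  semigroup on $H$.
\end{itemize}
This contains the result stated in the introduction of \cite{wyss} and is
stronger in three places. In (III), a stable $A$ need not have a compact
resolvent; for the coefficients treated in
\cite{langer-ran-rotten,tretter-wyss} this was known. Also in (III), the
boundedness of $X_{0-}$ does not require \eqref{eq:ao}. In (V), the
semigroup on $H$ does not require $m<\frac12$.

The proof in \cite{wyss} rests on the theory of unbounded spectral
projections of almost bisectorial operators \cite{winklmeier-wyss}. It
goes on to use principal value integrals, two indefinite inner products,
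a Liouville argument and angular subspaces. We replace these by three
elementary steps. The first is to cut off the Green function of $u'=T_0u$
at a fixed time, which produces the bounded projection and the semigroups
together. The second is to integrate the identity
\[\frac{d}{dt}\ip{x}{y}=-\|B^*y\|^2-\|Cx\|^2\]
along these semigroups, which gives symmetry and sign together. The third
is the inequality
\[
  \|B^*\tilde y\|^2+\|C\tilde x\|^2
  \leq c\,(1+|\omega|)^{-\eps}\|x\|_{-r}\|v\|_{V_0},
  \qquad(\tilde x,\tilde y)=(i\omega-T_0)^{-1}v,
\]
for $v=(x,y)\in V_{0\pm}$. Setting $x=0$ in it gives (II), and integrating
over $\omega$ gives the stable case of (III). Beyond basic functional and
Fourier analysis, we use only the generation theorem for analytic
semigroups and interpolation in Hilbert scales.

Several ingredients are borrowed. From \cite{wyss} we keep the spaces, the
method for the resolvent estimates, the exclusion of imaginary eigenvalues
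and the idea of identifying the closed loop domain through resolvents. The
case $x=0$ of the inequality above is the argument of
\cite[Proposition~6.3]{wyss}. The description of dichotomy by the inverse
Fourier transform of the resolvent is due to Bart, Gohberg and Kaashoek
\cite{bgk}; see also \cite{ran-mee}, and \cite{anikushin} for a related
construction of stable subspaces of Hamiltonians. The statement of
Proposition~\ref{prop:green} is a variant of the perturbation theorems in
\cite{bgk,winklmeier-wyss}. The energy identity is classical in linear
quadratic theory, and the use of a compact difference of projections goes
back to \cite{bubak-mee-ran}.

Section~\ref{sec:prel} contains the Green function argument,
section~\ref{sec:scale} the facts needed about the scales, and
section~\ref{sec:ham} the basic identity for the Hamiltonian. We prove (I)
in section~\ref{sec:dichot}, (II) and (III) in section~\ref{sec:graph},
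(IV) in section~\ref{sec:sym} and (V) in section~\ref{sec:ricc}.

As to notation, $\mdef$, $\range$, $\sigma$ and $\varrho$ stand for domain,
range, spectrum and resolvent set, and $\C_\pm$ for the open right and left
half-planes. Inner products are linear in the first argument. We put
$\jb\lambda=1+|\lambda|$ and $\hat u(\omega)=\int_\R e^{-i\omega t}u(t)\,dt$.
The letter $c$ denotes constants which do not depend on the spectral
parameter or on the vectors involved.

\section{Preliminaries}\label{sec:prel}

We call an operator $G$ on a Hilbert space \emph{stable} if it generates
an exponentially stable analytic $C_0$-semigroup. By the generation theorem
\cite[Theorem~II.4.6]{engel-nagel}, \cite[\S3.7]{abhn}, this is equivalent
to each of the following:
\begin{itemize}
\item[(S1)] $\overline{\C_+}\subset\varrho(G)$ and
  $\|(\lambda-G)^{-1}\|\leq c\jb\lambda^{-1}$ for $\lambda\in\overline{\C_+}$;
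\item[(S2)] $G$ generates an exponentially stable $C_0$-semigroup and this
  estimate holds for $\lambda\in i\R$.
\end{itemize}
In (S1) the domain is automatically dense, by reflexivity
\cite[Proposition~2.1.1]{haase}.

\begin{definition}
  Let $G$ be an operator on a Hilbert space $E$ with
  $i\R\subset\varrho(G)$. It is \emph{almost bisectorial} if
  $\|(i\omega-G)^{-1}\|\leq c\jb\omega^{-\beta}$, $\omega\in\R$, for some
  $\beta>0$, and \emph{bisectorial} if one can take $\beta=1$. It is
  \emph{strictly dichotomous} if $E=E_+\oplus E_-$ with closed invariant
  subspaces such that $\sigma(G|_{E_\pm})\subset\C_\pm$ and the resolvent of
  $G|_{E_\pm}$ is bounded on $\C_\mp$.
\end{definition}

Such a decomposition is unique \cite[\S3]{winklmeier-wyss}, so the
subspaces constructed below are those of \cite{wyss}. Our proofs do not use
this uniqueness.

\begin{prop}\label{prop:green}
  Let $S=\diag(S_1,-S_2)$ and $Q=\diag(I,0)$ on a product $E$ of two
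  Hilbert spaces, where $S_1,S_2$ are stable. Let $G$ be an operator on $E$
  with $i\R\subset\varrho(G)$ such that
  \[\Delta(\omega)=(i\omega-G)^{-1}-(i\omega-S)^{-1}\]
  satisfies $\|\Delta(\omega)\|\leq c\jb\omega^{-\alpha}$ for some
  $\alpha>1$. Then
  \begin{equation}\label{eq:P}
    P=Q+\frac1{2\pi}\int_\R\Delta(\omega)\,d\omega
  \end{equation}
  is a bounded projection commuting with $G^{-1}$, and $G|_{\range(P)}$ and
  $-G|_{\ker P}$ are stable. In particular $G$ is bisectorial and strictly
  dichotomous, with $E_-=\range(P)$ and $E_+=\ker P$.
\end{prop}

\begin{proof}
  Let $\Gamma_S(t)=\diag(e^{tS_1},0)$ for $t\geq0$ and
  $\Gamma_S(t)=\diag(0,-e^{-tS_2})$ for $t<0$. Its Fourier transform is
  $(i\omega-S)^{-1}$. Define
  \[\Gamma(t)=\Gamma_S(t)+\frac1{2\pi}\int_\R e^{i\omega t}\Delta(\omega)\,d\omega .\]
  Then $\Gamma$ is strongly continuous on $(-\infty,0)$ and on $[0,\infty)$,
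  and $\Gamma(0)=P$. By the Riemann--Lebesgue lemma, $\|\Gamma(t)\|\to0$ as
  $t\to\infty$.

  Let $v\in E$. By Plancherel's theorem, $u=\Gamma(\cdot)v$ is the function
  in $L^2(\R,E)$ with $\hat u(\omega)=(i\omega-G)^{-1}v$. Hence $\Gamma(t)$
  commutes with $G^{-1}$. The formula for $\hat u$ is equivalent to
  $i\omega G^{-1}\hat u=\hat u+G^{-1}v$. So $u$ is the only solution in
  $L^2(\R,E)$ of the distributional equation
  \begin{equation}\label{eq:green}
    (G^{-1}u)'=u+\delta\,G^{-1}v,
  \end{equation}
  where $\delta$ is the Dirac measure at $0$.

  Fix $\tau\geq0$. By \eqref{eq:green}, $G^{-1}u$ is continuously
  differentiable on $[0,\infty)$ with derivative $u$. Therefore the function
  equal to $u(t+\tau)$ for $t\geq0$ and to $0$ for $t<0$ solves
  \eqref{eq:green} with $u(\tau)$ in place of $v$. By uniqueness,
  \[
    \Gamma(t)\Gamma(\tau)=
    \begin{cases}\Gamma(t+\tau),&t\geq0,\\0,&t<0.\end{cases}
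  \]
  Thus $P^2=P$, and $(\Gamma(t))_{t\geq0}$ restricts to a $C_0$-semigroup on
  $\range(P)$. Its norm tends to zero, so it is exponentially stable. For
  $v\in\range(P)$ the function $u$ vanishes on $(-\infty,0)$, whence
  \[\int_0^\infty e^{-i\omega t}\Gamma(t)v\,dt=(i\omega-G)^{-1}v.\]
  The generator is therefore $G|_{\range(P)}$. The hypothesis gives
  $\|(i\omega-G)^{-1}\|\leq c\jb\omega^{-1}$, so this generator is stable by
  (S2).

  Finally, replace $G,S$ by $-G,-S$ and interchange the roles of the two
  factors of $E$. Then $Q$, $\Delta(\omega)$ and $P$ become $I-Q$,
  $-\Delta(-\omega)$ and $I-P$. Hence $-G|_{\ker P}$ is stable.
\end{proof}

\section{The two scales of Hilbert spaces}\label{sec:scale}

For $a\geq0$, $H_a$ is the domain of $(I+AA^*)^{a/2}$ with the norm
$\|x\|_a=\|(I+AA^*)^{a/2}x\|$, and $H_{-a}$ is the completion of $H$ in the
norm $\|x\|_{-a}=\|(I+AA^*)^{-a/2}x\|$. The spaces $H_{\pm a}\ads$ and norms
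$\|\cdot\|_{\pm a}\ads$ come from $A^*A$ in the same way. Thus
$H_1=\mdef(A^*)$ and $H_1\ads=\mdef(A)$. The inner product of $H$ extends to
dualities between $H_a$ and $H_{-a}$, and between $H_a\ads$ and
$H_{-a}\ads$. We write all of them as $\ip\cdot\cdot$ and use them to form
adjoints; so $B^*\in L(H_r,U)$ and $C^*\in L(Y,H_{-s}\ads)$.

Interpolation is used in the following form, see
\cite[Chapters~2 and~4]{lunardi}. Let $\{E_a\}$ and $\{F_b\}$ be scales of
this kind. If an operator is bounded from $E_{a_j}$ to $F_{b_j}$ with norm
$M_j$, $j=0,1$, then it is bounded from $E_a$ to $F_b$ with norm at most
$M_0^{1-\theta}M_1^\theta$, where
$(a,b)=(1-\theta)(a_0,b_0)+\theta(a_1,b_1)$ and $0\leq\theta\leq1$.

Fix $\mu\geq0$ such that $A_\mu=A-\mu$ is stable. If $\sigma(A)\subset\C_-$,
then $A$ itself is stable and we take $\mu=0$.

\begin{lemma}\label{lem:scale}
  Let $a,b\geq0$ and $a+b\leq1$. The following statements hold, and so do
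  those obtained by interchanging $A$ with $A^*$ and the two scales with
  each other.
  \begin{itemize}
  \item[\rm(i)] $A$ extends to an operator in $L(H_{1-a}\ads,H_{-a})$, and
    $\lambda-A$ is an isomorphism between these spaces for
    $\lambda\in\varrho(A)$. Moreover $\ip{Ax}y=\ip x{A^*y}$ for
    $x\in H_{1-a}\ads$ and $y\in H_{1-b}$.
  \item[\rm(ii)] For $\lambda\in\overline{\C_+}$,
    \begin{align*}
      \|(\lambda-A_\mu)^{-1}\|_{H_{-a}\to H_{-a}}&\leq c\jb\lambda^{-1},\\
      \|(\lambda-A_\mu)^{-1}\|_{H_{-a}\to H_b\ads}&\leq c\jb\lambda^{a+b-1}.
    \end{align*}
  \item[\rm(iii)] If $A$ has a compact resolvent, the imbedding
    $H_p\subset H_{p'}$ is compact for all real $p>p'$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (i) The mapping properties are clear for $a=0$. For $a=1$ take the adjoint
  of the isomorphism $\bar\lambda-A^*:H_1\to H$. For $0<a<1$ interpolate
  $\lambda-A$ and its inverse. The identity extends by continuity from
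  $\mdef(A)\times\mdef(A^*)$.

  (ii) The first estimate holds for $a=0$ by (S1). The isomorphism
  $A_\mu:H\to H_{-1}$ carries it over to $a=1$. The second holds for
  $(a,b)=(0,0)$ by (S1). It holds for $(1,0)$ and $(0,1)$ because
  $A_\mu(\lambda-A_\mu)^{-1}$ is uniformly bounded on $H$. Interpolation gives
  the remaining values.

  (iii) The imbedding $H_1=\mdef(A^*)\subset H$ is compact. Hence
  $(I+AA^*)^{-1/2}$ is compact, and so are all its positive powers.
\end{proof}

\section{The Hamiltonian}\label{sec:ham}

Define $N\in L(V_1,Y\times U)$ and $N^\#\in L(Y\times U,V_0)$ by
\[N(x,y)=(Cx,B^*y),\qquad N^\#(\eta,u)=(Bu,C^*\eta).\]
Then $T_0=\diag(A,-A^*)-N^\#N=S+R$ on $D$, where
\[S=\diag(A_\mu,-A_\mu^*),\qquad R=\diag(\mu,-\mu)-N^\#N\in L(V_1,V_0).\]
For $v=(x,y)$ and $w=(\tilde x,\tilde y)$ put
\[q(v,w)=\ip x{\tilde y}.\]
This form is bounded on $V_0\times V_1$ and on $V_1\times V_0$, and the two
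meanings agree on $V_1\times V_1$.

\begin{lemma}\label{lem:lyap}
  For $v,w\in D$,
  \begin{equation}\label{eq:lyap}
    q(T_0v,w)+q(v,T_0w)=-\ip{Nv}{Nw}.
  \end{equation}
  Consequently, if $w\in D$, $\omega\in\R$ and $v=(i\omega-T_0)w$, then
  \begin{equation}\label{eq:freq}
    \|Nw\|^2=q(v,w)+q(w,v).
  \end{equation}
\end{lemma}

\begin{proof}
  The left side of \eqref{eq:lyap} is
  $\ip{Ax-BB^*y}{\tilde y}-\ip x{C^*C\tilde x+A^*\tilde y}$, and the terms
  with $A$ and $A^*$ cancel by Lemma~\ref{lem:scale}(i). For \eqref{eq:freq},
  apply \eqref{eq:lyap} to the pair $w,w$ and insert $T_0w=i\omega w-v$.
\end{proof}

\begin{lemma}\label{lem:axis}
  For every $\omega\in\R$, $i\omega-T_0:D\to V_0$ is an isomorphism.
\end{lemma}

\begin{proof}
  In case (a), $Z=\diag(i\omega-A,i\omega+A^*):D\to V_0$ is an isomorphism
  and $i\omega-T_0=(I+N^\#NZ^{-1})Z$. With $\Phi=C(i\omega-A)^{-1}B$, the
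  bounded operator
  \[NZ^{-1}N^\#=\pmat{0&\Phi\\-\Phi^*&0}\]
  is skew-adjoint. Hence $I+NZ^{-1}N^\#$ is invertible, and therefore so is
  $I+N^\#NZ^{-1}$.

  In case (b), the imbedding $D\subset V_1$ is compact. So $i\omega-T_0$ is
  a compact perturbation of the isomorphism $i\omega-S:D\to V_0$, and it is
  enough to prove injectivity. If $(i\omega-T_0)(x,y)=0$, then
  \eqref{eq:freq} gives $Cx=0$ and $B^*y=0$. It follows that
  $(A-i\omega)x=0$ and $(A^*+i\omega)y=0$, and (b) yields $x=y=0$.
\end{proof}

\section{Dichotomy of the Hamiltonian}\label{sec:dichot}

From now on $\Delta(\omega)=(i\omega-T_0)^{-1}-(i\omega-S)^{-1}$. By the
resolvent identity,
\begin{equation}\label{eq:Delta}
  \Delta(\omega)=(i\omega-S)^{-1}R(i\omega-T_0)^{-1}
  =(i\omega-T_0)^{-1}R(i\omega-S)^{-1}.
\end{equation}

\begin{lemma}\label{lem:est}
  For $\omega\in\R$ we have
  $\|(i\omega-T_0)^{-1}\|_{V_0\to V_1}\leq c\jb\omega^{-\eps}$ and
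  \begin{gather*}
    \|\Delta(\omega)\|_{V_0\to V_0}\leq c\jb\omega^{-1-\eps},\qquad
    \|\Delta(\omega)\|_{V\to V}\leq c\jb\omega^{2m-2},\\
    \|\Delta(\omega)\|_{V_0\to V}\leq c.
  \end{gather*}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:scale}(ii), the norm of $(i\omega-S)^{-1}$ is bounded,
  up to a constant, as follows:
  \[
    \begin{array}{c|c|c|c}
      V_0\to V_0&V_0\to V_1&V_0\to V&V\to V_1\\\hline
      \rule{0pt}{2.6ex}\jb\omega^{-1}&\jb\omega^{-\eps}&
      \jb\omega^{m-1}&\jb\omega^{m-1}
    \end{array}
  \]
  The operator $W(\omega)=I-R(i\omega-S)^{-1}=(i\omega-T_0)(i\omega-S)^{-1}$
  is invertible on $V_0$ by Lemma~\ref{lem:axis}. It is norm continuous in
  $\omega$ and tends to $I$ as $|\omega|\to\infty$, so its inverse is
  uniformly bounded. Hence the first three bounds also hold for
  $(i\omega-T_0)^{-1}=(i\omega-S)^{-1}W(\omega)^{-1}$. Now use the last
  expression in \eqref{eq:Delta}.
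\end{proof}

\begin{theo}\label{theo:dichot}
  Statement {\rm(I)} holds. The projection $P$ onto $V_{0-}$ along $V_{0+}$
  is given by \eqref{eq:P}, and $T_0|_{V_{0-}}$ and $-T_0|_{V_{0+}}$ are
  stable. The spaces $V_\pm$ are invariant under all resolvents of $T$. If
  $m<\frac12$, then $P|_V\in L(V)$.
\end{theo}

\begin{proof}
  By Lemma~\ref{lem:scale}(ii) and (S1), $A_\mu$ is stable on $H_{-r}$ and
  $A_\mu^*$ is stable on $H_{-s}\ads$. By Lemma~\ref{lem:est},
  Proposition~\ref{prop:green} applies to $T_0$ and gives all assertions
  about this operator. Since $P$ commutes with $T_0^{-1}$,
  \begin{equation}\label{eq:Dpm}
    D=D_+\oplus D_-,\qquad\text{where }D_\pm=D\cap V_{0\pm}.
  \end{equation}

  The spaces $V_\pm$ are closed in $V$ and $T$-invariant, and their sum
  contains the dense subspace $D$. As $D\subset V$ continuously, every
  resolvent of $T_0$ restricts to a resolvent of $T$, and every resolvent of
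  $T_0|_{V_{0\pm}}$ to one of $T|_{V_\pm}$. Hence $i\R\subset\varrho(T)$ and
  $\sigma(T|_{V_\pm})\subset\C_\pm$. If $\lambda\in\varrho(T)$ and
  $v\in V_\pm$, then the component of $(\lambda-T)^{-1}v$ in $D_\mp$ lies in
  $\ker(\lambda-T_0)=\ker(\lambda-T)$ and so vanishes.

  Lemma~\ref{lem:est} gives
  $\|(i\omega-T)^{-1}\|\leq c\jb\omega^{-1}+c\jb\omega^{2m-2}$. So $T$ is
  almost bisectorial, and bisectorial if $m\leq\frac12$. If $m<\frac12$,
  Proposition~\ref{prop:green} applies to $T$ and the part of $S$ in $V$,
  and by \eqref{eq:P} the resulting projection is $P|_V$.
\end{proof}

\begin{remark}\label{rem:dual}
  The dual system $(A^*,C^*,B^*)$ satisfies our standing hypotheses with
  $r$ and $s$ interchanged, and \eqref{eq:ac} for it is \eqref{eq:ao}. Mark
  its operators by a superscript $d$ and put $J(x,y)=(y,-x)$. Then
  $T_0^dJ=-JT_0$, $S^dJ=-JS$ and $Q^dJ=J(I-Q)$, so that $P^dJ=J(I-P)$ by
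  \eqref{eq:P}. Thus $JV_{0\pm}=V_{0\mp}^d$, and $Y_{0\pm}=-X_{0\mp}^d$
  whenever either side exists. It is therefore enough to prove (II) and
  (III) for the operators $X_{0\pm}$.
\end{remark}

\section{Graph subspaces and boundedness}\label{sec:graph}

We write $e^{tT_0}$ for the semigroups of Theorem~\ref{theo:dichot}, defined
on $V_{0-}$ for $t\geq0$ and on $V_{0+}$ for $t\leq0$. The domains of their
generators are the spaces $D_\pm$ from \eqref{eq:Dpm}; in particular $D_\pm$
is dense in $V_{0\pm}$.

\begin{lemma}\label{lem:energy}
  The form $q$ is Hermitian and nonnegative on $D_-$, and Hermitian and
  nonpositive on $D_+$.
\end{lemma}

\begin{proof}
  Let $v,w\in D_-$. Since $T_0:D\to V_0$ is an isomorphism, the orbits
  $e^{tT_0}v$ and $e^{tT_0}w$ are continuous and exponentially decaying in
  $D$, hence in $V_1$. They are continuously differentiable in $V_0$. As $q$
  is bounded on $V_0\times V_1$ and on $V_1\times V_0$, the product rule
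  applies to $q(e^{tT_0}v,e^{tT_0}w)$. Integrating \eqref{eq:lyap} we obtain
  \[q(v,w)=\int_0^\infty\ip{Ne^{tT_0}v}{Ne^{tT_0}w}\,dt.\]
  For $v,w\in D_+$ the same formula holds with $-\int_{-\infty}^0$ in place
  of $\int_0^\infty$.
\end{proof}

\begin{lemma}\label{lem:lagr}
  For $v=(x,y)\in V_0$ and a fixed sign, the following are equivalent:
  \begin{itemize}
  \item[\rm(i)] $v\in V_{0\pm}$;
  \item[\rm(ii)] $\ip x{\tilde y}=\ip y{\tilde x}$ for all
    $(\tilde x,\tilde y)\in V_{0\pm}\cap V_1$;
  \item[\rm(iii)] $\ip x{\tilde y}=\ip y{\tilde x}$ for all
    $(\tilde x,\tilde y)\in D_\pm$.
  \end{itemize}
  If $V_{0\pm}$ is a graph, the first components of the vectors in $D_\pm$
  are dense in $H_s\ads$, and hence in $H$ and in $H_{-r}$.
\end{lemma}

\begin{proof}
  With $w=(\tilde x,\tilde y)$, the relation reads
  $q(v,w)=\overline{q(w,v)}$. It holds on $D_\pm\times D_\pm$ by
  Lemma~\ref{lem:energy}. By density it extends first, in $w$, to
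  $D_\pm\times V_{0\pm}$, and then, in $v$, to
  $V_{0\pm}\times(V_{0\pm}\cap V_1)$. So (i) implies (ii), which implies (iii).

  Assume (iii) and write $v=v_++v_-$ according to $V_0=V_{0+}\oplus V_{0-}$.
  By what we have just shown, $v_\mp=v-v_\pm$ satisfies the relation for all
  $w\in D_\pm$, and also for all $w\in D_\mp$. So it does for all $w\in D$.
  Taking $w=(\tilde x,0)$ and $w=(0,\tilde y)$ gives $v_\mp=0$.

  Finally, if $y\in H_{-s}\ads$ annihilates the first components of $D_\pm$,
  then $(0,y)$ satisfies (iii). If $V_{0\pm}$ is a graph, this forces $y=0$.
\end{proof}

\begin{lemma}\label{lem:key}
  For $v=(x,y)\in V_{0\pm}$ and $\omega\in\R$,
  \[\|N(i\omega-T_0)^{-1}v\|^2\leq c\jb\omega^{-\eps}\|x\|_{-r}\|v\|_{V_0}.\]
\end{lemma}

\begin{proof}
  The vector $w=(\tilde x,\tilde y)=(i\omega-T_0)^{-1}v$ lies in $D_\pm$. By
  \eqref{eq:freq} and Lemma~\ref{lem:lagr},
  \[\|Nw\|^2=2\Real\ip x{\tilde y}\leq2\|x\|_{-r}\|w\|_{V_1},\]
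  and $\|w\|_{V_1}\leq c\jb\omega^{-\eps}\|v\|_{V_0}$ by Lemma~\ref{lem:est}.
\end{proof}

\begin{prop}\label{prop:graph}
  If \eqref{eq:ac} holds, then $V_{0+}$ and $V_{0-}$ are graphs of closed
  operators.
\end{prop}

\begin{proof}
  Let $(0,y)\in V_{0\pm}$ and $(\tilde x,\tilde y)=(i\omega-T_0)^{-1}(0,y)$.
  Lemma~\ref{lem:key} gives $C\tilde x=0$ and $B^*\tilde y=0$, so the second
  row of $i\omega-T_0$ yields $y=(i\omega+A^*)\tilde y$. Hence
  $B^*(A^*+i\omega)^{-1}y=0$ whenever $-i\omega\in\varrho(A^*)$, and $y=0$ by
  \eqref{eq:ac}.
\end{proof}

\begin{theo}\label{theo:bounded}
  Suppose that $\sigma(A)\subset\C_-$, or that $A$ has a compact resolvent
  and $V_{0-}$ is a graph. Then $V_{0-}$ is the graph of an operator
  $X_{0-}\in L(H_{-r},H_{-s}\ads)$. If also $m<\frac12$, then $V_-$ is the
  graph of an operator $X_-\in L(H)$.
\end{theo}

\begin{proof}
  By \eqref{eq:P}, every $v=(x,y)\in V_{0-}$ satisfies
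  \begin{equation}\label{eq:fix}
    v=(x,0)+Kv,\qquad K=\frac1{2\pi}\int_\R\Delta(\omega)\,d\omega .
  \end{equation}
  We claim that
  \begin{equation}\label{eq:apriori}
    \|v\|_{V_0}\leq c\|x\|_{-r},\qquad v=(x,y)\in V_{0-}.
  \end{equation}
  Given this, $V_{0-}$ is the graph of a bounded operator with closed
  domain. The domain is dense by Lemma~\ref{lem:lagr}, so it is $H_{-r}$.

  If $\sigma(A)\subset\C_-$, then $\mu=0$ and $R=-N^\#N$. The first expression
  in \eqref{eq:Delta} and Lemma~\ref{lem:key} give
  \[
    \|\Delta(\omega)v\|_{V_0}
    \leq c\jb\omega^{-1}\|N(i\omega-T_0)^{-1}v\|
    \leq c\jb\omega^{-1-\eps/2}\|x\|_{-r}^{1/2}\|v\|_{V_0}^{1/2}.
  \]
  Inserting this in \eqref{eq:fix} and using $\|x\|_{-r}\leq\|v\|_{V_0}$, we
  get $\|v\|_{V_0}\leq c\|x\|_{-r}^{1/2}\|v\|_{V_0}^{1/2}$, which is
  \eqref{eq:apriori}.

  If $A$ has a compact resolvent, each $\Delta(\omega)\in L(V_0,D)$ is compact
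  on $V_0$, and so is the norm convergent integral $K$. If \eqref{eq:apriori}
  failed, there would be unit vectors $v_n=(x_n,y_n)\in V_{0-}$ with
  $x_n\to0$ and $Kv_n$ convergent. By \eqref{eq:fix} they would converge to a
  unit vector $(0,y)\in V_{0-}$, which is impossible in a graph.

  Now let $m<\frac12$ and $v=(x,y)\in V_-$. By Lemma~\ref{lem:est} there is
  $\rho>0$ with
  $\int_{|\omega|>\rho}\|\Delta(\omega)\|_{V\to V}\,d\omega\leq\pi$. For
  $|\omega|\leq\rho$ we use $\|\Delta(\omega)\|_{V_0\to V}\leq c$. Then
  \eqref{eq:fix} gives
  \[\|v\|_V\leq\|x\|+\tfrac12\|v\|_V+c\|v\|_{V_0},\]
  and so $\|v\|_V\leq c\|x\|$ by \eqref{eq:apriori}. As before, the domain of
  $X_-$ is closed and dense in $H$.
\end{proof}

Together with Remark~\ref{rem:dual}, the last two results prove (II)
and (III).

\section{Symmetry and sign of the solutions}\label{sec:sym}

Fix a sign and suppose that $V_{0\pm}$ is a graph. Then
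\[D_\pm\subset V_{0\pm}\cap V_1\subset V_\pm\subset V_{0\pm}\]
are the graphs of operators
$X_{D\pm}\subset X_{1\pm}\subset X_\pm\subset X_{0\pm}$. We regard the first
two as operators from $H_s\ads$ to $H_r$, and $X_\pm$ as an operator on $H$.
All four are densely defined by Lemma~\ref{lem:lagr}, and the last three are
closed. For a densely defined $Z$ from $H_s\ads$ to $H_r$, the graph of the
adjoint $Z^*$ consists by definition of all $(x,y)\in V_0$ with
\begin{equation}\label{eq:adj}
  \ip x{Z\tilde x}=\ip y{\tilde x}\qquad\text{for all }\tilde x\in\mdef(Z).
\end{equation}

\begin{theo}\label{theo:sym}
  Statement {\rm(IV)} holds, and $\mdef(X_{D\pm})$ is a core for each of
  $X_{1\pm}$, $X_{M\pm}$ and $X_{0\pm}$.
\end{theo}

\begin{proof}
  In view of \eqref{eq:adj}, Lemma~\ref{lem:lagr} says that
  $X_{D\pm}^*=X_{1\pm}^*=X_{0\pm}$. Taking adjoints again shows that
  $X_{1\pm}$ is the closure of $X_{D\pm}$. The core property for $X_{0\pm}$ is
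  the density of $D_\pm$ in $V_{0\pm}$.

  For $(x,y)\in V$ the same lemma says that $X_{D\pm}$ and $X_{1\pm}$, viewed
  as operators on $H$, both have the adjoint $X_\pm$. So they have the same
  closure $X_{M\pm}$ in $H$, and $X_{M\pm}\subset X_\pm=X_{M\pm}^*$. For
  $v=(x,X_{D\pm}x)$ we have $\ip x{X_{D\pm}x}=q(v,v)$.
  Lemma~\ref{lem:energy} gives the sign of this expression, and the sign
  passes to the closure.

  If $m<\frac12$, then $P$ and $I-P$ are bounded on $V$. They map the dense
  subspace $D$ onto $D_-$ and $D_+$. Hence $D_\pm$ is dense in $V_\pm$, that
  is, $X_{M\pm}=X_\pm$.
\end{proof}

\begin{remark}
  For $m\geq\frac12$ the equality $X_{M\pm}=X_\pm$ is claimed neither here nor
  in \cite{wyss}. However, $X_{M\pm}$ is semibounded, so its Friedrichs
  extension is always a selfadjoint restriction of $X_\pm$.
\end{remark}

\section{The Riccati equation}\label{sec:ricc}

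Whenever $V_{0\pm}$ is a graph, the inclusion $T_0D_\pm\subset V_{0\pm}$ is the
Riccati equation in the form
\begin{equation}\label{eq:ricc}
  A^*X_{0\pm}x+X_{0\pm}(Ax-BB^*X_{0\pm}x)+C^*Cx=0,
  \qquad x\in\mdef(X_{D\pm}).
\end{equation}
It remains to identify this domain and the closed loop operator when
$X_{0-}$ is bounded.

\begin{theo}\label{theo:ricc}
  Let $V_{0-}$ be the graph of $X_{0-}\in L(H_{-r},H_{-s}\ads)$. Then $X_{0-}$
  maps $H_{1-r}\ads$ into $H_{1-s}$ and
  \[A^*X_{0-}x+X_{0-}Ax-X_{0-}BB^*X_{0-}x+C^*Cx=0,\qquad x\in H_{1-r}\ads.\]
  The operator $A_X=A-BB^*X_{0-}$ with domain $H_{1-r}\ads$ is stable on
  $H_{-r}$, and its part in $H$ is stable on $H$.
\end{theo}

\begin{proof}
  By Theorem~\ref{theo:sym} the closed operator $X_{1-}$ has a bounded
  adjoint, so $X_{1-}\in L(H_s\ads,H_r)$. Hence $A_X=A_\mu+F$ is well defined
  on $H_{1-r}\ads$, where $F=\mu-BB^*X_{1-}\in L(H_s\ads,H_{-r})$. For
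  $x\in H_{1-r}\ads$, $\lambda\in\overline{\C_+}$ and $f=(\lambda-A_X)x$ we have
  \begin{equation}\label{eq:loop}
    x=(\lambda-A_\mu)^{-1}f+(\lambda-A_\mu)^{-1}Fx.
  \end{equation}
  By Lemma~\ref{lem:scale}(ii), $(\lambda-A_\mu)^{-1}F$ has norm at most
  $c\jb\lambda^{-\eps}$ on $H_s\ads$. Thus, for large $|\lambda|$,
  \begin{equation}\label{eq:loop2}
    \|x\|_s\ads\leq2\|(\lambda-A_\mu)^{-1}f\|_s\ads,
  \end{equation}
  and in particular $\lambda-A_X$ is injective.

  The projection onto the first component is an isomorphism
  $V_{0-}\to H_{-r}$. It transforms the stable operator $T_0|_{V_{0-}}$ into
  the restriction of $A_X$ to $\mdef(X_{D-})$. So $\lambda-A_X$ already maps
  $\mdef(X_{D-})$ onto $H_{-r}$, and injectivity forces
  $\mdef(X_{D-})=H_{1-r}\ads$. Therefore $X_{0-}H_{1-r}\ads\subset H_{1-s}$,
  the operator $A_X$ is stable, and \eqref{eq:ricc} is the asserted equation.

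  For $\lambda\in\overline{\C_+}$, $(\lambda-A_X)^{-1}\in L(H_{-r},H_{1-r}\ads)$
  restricts to the resolvent of the part of $A_X$ in $H$. So (S1) needs to be
  checked only for large $|\lambda|$. If $f\in H$, then \eqref{eq:loop},
  \eqref{eq:loop2} and Lemma~\ref{lem:scale}(ii) give
  \[
    \|x\|\leq c\jb\lambda^{-1}\|f\|+c\jb\lambda^{r-1}\jb\lambda^{s-1}\|f\|
    \leq c\jb\lambda^{-1}\|f\|.\qedhere
  \]
\end{proof}

\end{document}
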